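\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{AngleHypothesis}{Angle Hypothesis}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Rigidity of polytopes via a singular potential]{Scalar curvature rigidity of convex polytopes via a singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Brendle's rigidity theorem for convex polytopes. The boundary condition for the Dirac operator is replaced by a potential which blows up along the faces. The polytope is not smoothed, and the main estimate reduces to a pointwise inequality.
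\end{abstract}
\maketitle

\section{Introduction}

Consider a compact convex polytope $\Omega \subset \mathbb{R}^n$, $n \geq 2$, whose interior $U$ is not empty. Choose finitely many non-constant affine functions $u_i$, $i \in I$, such that $\Omega = \bigcap_{i \in I} \{u_i \leq 0\}$. We discard the redundant ones, so that the sets $F_i = \Omega \cap \{u_i=0\}$ are the $(n-1)$-dimensional faces of $\Omega$. Let $N_i \in S^{n-1}$ be the Euclidean outer unit normal of $F_i$.

Given a smooth Riemannian metric $g$ on a neighborhood of $\Omega$, we write $R$ for its scalar curvature, and we put $\nu_i = \nabla u_i/|\nabla u_i|$ and $H_i = \Div \nu_i$. Along $F_i$, these are the outer unit normal and the mean curvature with respect to $g$. Inner products of the $\nu_i$ refer to $g$, while those of the $N_i$ are Euclidean.

\begin{AngleHypothesis}
For all $i,j \in I$, the inequality $\langle \nu_i,\nu_j \rangle \leq \langle N_i,N_j \rangle$ holds on $F_i \cap F_j$.
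\end{AngleHypothesis}

\begin{theorem}
\label{main}
Assume that $R \geq 0$ on $\Omega$, that $H_i \geq 0$ on $F_i$ for every $i \in I$, and that the Angle Hypothesis holds. Then $g$ is flat on $\Omega$, and every face $F_i$ is totally geodesic. Furthermore, $\langle \nu_i,\nu_j \rangle = \langle N_i,N_j \rangle$ on $F_i \cap F_j$.
\end{theorem}

Brendle's theorem \cite{Brendle} is the case in which the Angle Hypothesis is assumed to hold with equality. We allow an inequality because our proof is the same for both.

The problem originates with Gromov \cite{Gromov1},\cite{Gromov2}, whose dihedral rigidity conjecture assumes the angle inequality only along faces of codimension two. Li \cite{Li1},\cite{Li2} treated several classes of polytopes by minimal surface methods. Wang, Xie, and Yu \cite{WXY1},\cite{WXY2} approached the conjecture through index theory on polyhedral manifolds. Brendle \cite{Brendle} solves a boundary value problem for the Dirac operator on smooth approximations of $\Omega$, and controls the resulting boundary error by an inequality of Fefferman--Phong type. Brendle and Wang \cite{Brendle-Wang} used a different smoothing to obtain Theorem \ref{main} for polytopes with acute angles. The shortest earlier proof that we know is due to Bi \cite{Bi}, and it covers the full conjecture. It retains the smoothing and the boundary value problem, constructs the boundary data separately near faces of codimension two and of higher codimension, and uses uniform trace estimates. Wang and Xie \cite{Wang-Xie} combine Bi's smoothing with capillary hypersurfaces. Thus, what is new here is the proof and not the statement; we do not claim the full conjecture for non-simple polytopes.

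Our argument takes place on the fixed open set $U$. It involves no smoothing, no elliptic boundary value problem, and no trace inequality. Edges and corners need no separate treatment, and the parity of $n$ plays no role. The results that we quote are the basic formulas of spin geometry, Rellich's theorem, interior elliptic regularity, and the stability of the index of a semi-Fredholm operator.

Several ideas are borrowed. From \cite{Brendle} we take the plan of obtaining a parallel spinor with $\nu_i \cdot s = sN_i$ on $F_i$ as a limit, the computation of an index by deformation to the Euclidean metric, and the final algebraic step. Dirac operators with potentials go back to Callias \cite{Callias} and Witten \cite{Witten}; for the Euclidean metric, our operator is Witten's deformation of $d+d^*$ by a convex function. Such operators were applied to scalar and mean curvature by Cecchini and Zeidler \cite{Cecchini},\cite{Cecchini-Zeidler},\cite{Zeidler}, and a vector-valued potential appears in the proof of Gromov's cube inequality in \cite{WXY3}. That a potential can produce a boundary condition in the limit is familiar from the MIT bag model (see e.g. \cite{BKMP}). Completing a square by means of a vector field is a standard way of proving Hardy inequalities.

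Here is the plan of the proof. For small $\eps>0$, let $f_i = \eps \, |u_i|^{-1-\eps^2}$. We study the equation
\[\mathcal{D} s + \sum_{i \in I} f_i \, s N_i = 0\]
for a function $s$ on $U$ with values in the Clifford algebra. In Section \ref{sec.identity}, we derive an integral identity for this equation which consists of squares and of $|s|^2$ times
\[\frac{R}{4} + \sum_{i \in I} f_i H_i + \sum_{i,j \in I} f_i f_j \, \big( \langle N_i,N_j \rangle - \langle \nu_i,\nu_j \rangle \big).\]
The three terms correspond to the three hypotheses of Theorem \ref{main}. Since $f_i$ grows faster than $|u_i|^{-1}$, the operator is Fredholm without any boundary condition, and in Section \ref{sec.existence} we find a non-zero solution. The hypotheses on $H_i$ and on the angles hold only on $\partial \Omega$, so the expression above may be negative in $U$. In Section \ref{sec.estimate}, we absorb this error, up to $O(\eps)$, by adding a radial vector field inside one of the squares. In Section \ref{sec.proof}, we let $\eps \to 0$.

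\section{An integral identity for the Dirac operator with a singular potential}
\label{sec.identity}

In this section and the next, $g$ is an arbitrary metric on a neighborhood of $\Omega$, and $\eps \in (0,1)$. Positive constants called $c$ or $C$ depend only on $\Omega$ and $g$; those called $K$ may also depend on $\eps$. Integrals are taken with respect to the volume measure of $g$.

Let $\Cl = \Cl^\ev \oplus \Cl^\od$ be the real Clifford algebra generated by the standard basis $E_1,\hdots,E_n$ of $\mathbb{R}^n$, with $E_a E_b + E_b E_a = -2\delta_{ab}$. We declare the monomials $E_{a_1} \cdots E_{a_k}$, where $k \geq 0$ and $a_1 < \hdots < a_k$, to be orthonormal. Left and right multiplication by a unit vector of $\mathbb{R}^n$ are then skew-adjoint isometries.

\begin{lemma}
\label{algebra}
If $z \in \Cl^\ev$ commutes with every $N_i$, then $z \in \mathbb{R}$. If $z \in \Cl^\od$ anti-commutes with every $N_i$, then $z=0$.
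\end{lemma}

\textbf{Proof.}
As $\Omega$ is bounded, the $N_i$ span $\mathbb{R}^n$. So for every $a$ we have $E_a z E_a^{-1} = z$ in the first case, and $E_a z E_a^{-1} = -z$ in the second. Conjugation by $E_a$ multiplies each monomial by a sign, and the sign is $(-1)^{k-1}$ for a monomial of degree $k$ which contains $E_a$. In both cases, no monomial containing $E_a$ can occur in $z$. \qed \medskip

Let $e_1,\hdots,e_n$ be the $g$-orthonormal frame obtained from $E_1,\hdots,E_n$ by the Gram--Schmidt process. For a $\Cl$-valued function $s$ and a tangent vector $\xi$, set
\[\xi \cdot s = \sum_a \langle \xi,e_a \rangle \, E_a s, \qquad \nabla_\xi s = ds(\xi) + \omega(\xi) s, \qquad \mathcal{D} s = \sum_a e_a \cdot \nabla_{e_a} s,\]
where $\omega(\xi) = \frac{1}{2} \sum_{a<b} \langle \nabla_\xi e_a,e_b \rangle \, E_a E_b$. These are the Clifford multiplication, the spin connection, and the Dirac operator of the spinor bundle with fiber $\Cl$, written in the frame $e_1,\hdots,e_n$. We use the following standard facts (\cite{Lawson-Michelsohn}, Chapter II, \S\S 4, 5, 8). The connection is metric and satisfies the product rule for $\xi \cdot s$. Its curvature is left multiplication by
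\begin{equation}
\label{curvature}
\frac{1}{2} \sum_{a<b} \langle \mathrm{Rm}(\cdot,\cdot) e_a,e_b \rangle \, E_a E_b,
\end{equation}
where $\mathrm{Rm}$ is the curvature tensor of $g$. The operator $\mathcal{D}$ is elliptic and formally self-adjoint, and $\mathcal{D}^2 = \nabla^* \nabla + \frac{R}{4}$. Observe that $\nabla$ and $\mathcal{D}$ commute with right multiplication by constant elements of $\Cl$.

After translating $\Omega$ and rescaling each $u_i$, we have $0 \in U$ and $u_i(0)=-1$. Put $\rho_i = -u_i$ and $\rho = \min_i \rho_i$, and let $T = \sum_a x_a \frac{\partial}{\partial x_a}$ be the radial vector field. The functions $\rho_i-1$ and $\rho-1$ are positively homogeneous of degree one. Since $U = \{\rho>0\}$ contains no ray, it follows that
\begin{equation}
\label{radial}
0 < \rho \leq 1, \qquad T(\rho_i) = \rho_i-1, \qquad T(\rho) = \rho-1
\end{equation}
on $U$. We define functions on $U$ by
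\[f_i = \eps \, \rho_i^{-1-\eps^2}, \qquad f = \max_i f_i = \eps \, \rho^{-1-\eps^2}, \qquad h = \max_i \rho_i f_i = \eps \, \rho^{-\eps^2}.\]
Then $\eps \leq h = \rho f \leq f$. Differentiating $f_i$ gives
\begin{equation}
\label{gradient}
\nabla f_i = |\nabla f_i| \, \nu_i, \qquad c \, \eps \, \rho_i^{-2} \leq |\nabla f_i| \leq K \rho^{\eps^2} f^2.
\end{equation}

\begin{definition}
Let $X = \sum_i f_i \nu_i$ and $Y = \sum_i f_i N_i$. Thus $X$ is a vector field on $U$, and $Y: U \to \mathbb{R}^n \subset \Cl$ does not depend on $g$. We set
\[\mathcal{P}_\pm s = \mathcal{D} s \pm sY.\]
Let $\mathcal{W}$ be the completion of $C_c^\infty(U,\Cl)$ in the norm $\|s\|_{\mathcal{W}}^2 = \int_U (|ds|^2 + f^2 |s|^2)$.
\end{definition}

The operators $\mathcal{P}_+$ and $\mathcal{P}_-$ are formal adjoints of each other. They reverse parity and are bounded from $\mathcal{W}$ to $L^2$. Up to equivalence of norms, $\mathcal{W}$ and $L^2$ are independent of $g$. Since $\mathcal{W} \subset H_0^1(U,\Cl)$, the inclusion $\mathcal{W} \subset L^2$ is compact by Rellich's theorem.

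\begin{definition}
A locally Lipschitz vector field $Z$ on $U$ is called admissible if $|Z|^2 + |\Div Z| \leq Kf^2$ almost everywhere, for some constant $K$. For such $Z$, we put
\[V_Z = \frac{R}{4} + |Y|^2 - |Z|^2 + \Div Z - \sum_i |\nabla f_i|,\]
and we write $Z \otimes s$ for the one-form $\xi \mapsto \langle Z,\xi \rangle \, s$.
\end{definition}

\begin{proposition}
\label{identity}
If $Z$ is admissible and $s \in \mathcal{W}$, then
\[\int_U |\mathcal{P}_\pm s|^2 = \int_U \Big( |\nabla s + Z \otimes s|^2 + \frac{1}{2} \sum_i |\nabla f_i| \, |\nu_i \cdot s \mp sN_i|^2 + V_Z \, |s|^2 \Big).\]
\end{proposition}

\textbf{Proof.}
By (\ref{gradient}), both sides are continuous on $\mathcal{W}$, so we may take $s \in C_c^\infty(U,\Cl)$. We have $\mathcal{D}(sY) = (\mathcal{D} s) Y + \sum_i |\nabla f_i| \, \nu_i \cdot s N_i$. Since multiplication by a vector on either side is skew-adjoint,
\[\int_U \langle \mathcal{D} s,sY \rangle = \int_U \langle s,\mathcal{D}(sY) \rangle = -\int_U \langle sY,\mathcal{D} s \rangle - \int_U \sum_i |\nabla f_i| \, \langle \nu_i \cdot s,sN_i \rangle.\]
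This determines the cross term in $\int_U |\mathcal{D} s \pm sY|^2$. Together with the formula for $\mathcal{D}^2$, it yields
\[\int_U |\mathcal{P}_\pm s|^2 = \int_U \Big( |\nabla s|^2 + \Big( \frac{R}{4} + |Y|^2 \Big) |s|^2 \mp \sum_i |\nabla f_i| \, \langle \nu_i \cdot s,sN_i \rangle \Big).\]
Now substitute $\mp \langle \nu_i \cdot s,sN_i \rangle = \frac{1}{2} \, |\nu_i \cdot s \mp sN_i|^2 - |s|^2$ and
\[\int_U |\nabla s|^2 = \int_U \Big( |\nabla s + Z \otimes s|^2 + (\Div Z - |Z|^2) \, |s|^2 \Big).\]
The last identity holds because $\int_U \Div(|s|^2 Z) = 0$. \qed \medskip

\begin{lemma}
\label{X}
The vector field $X$ is admissible, and
\begin{equation}
\label{VX}
V_X = \frac{R}{4} + \sum_i f_i H_i + \sum_{i,j} f_i f_j \, \big( \langle N_i,N_j \rangle - \langle \nu_i,\nu_j \rangle \big).
\end{equation}
Moreover, there is a constant $c_0>0$, independent of $\eps$, such that
\begin{equation}
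\label{outward}
\langle X,T \rangle \geq c_0 f - Ch.
\end{equation}
\end{lemma}

\textbf{Proof.}
By (\ref{gradient}), $\Div X = \sum_i (|\nabla f_i| + f_i H_i)$. This gives admissibility and (\ref{VX}). By (\ref{radial}), $\langle X,T \rangle = \sum_i (f_i - \rho_i f_i)/|\nabla \rho_i|$. This gives (\ref{outward}). \qed

\section{Existence of a solution in the interior of the polytope}
\label{sec.existence}

The parameter $\eps \in (0,1)$ stays fixed in this section.

\begin{lemma}
\label{coercive}
Every $s \in \mathcal{W}$ satisfies $\|s\|_{\mathcal{W}} \leq K \, (\|\mathcal{P}_\pm s\|_{L^2} + \|s\|_{L^2})$.
\end{lemma}

\textbf{Proof.}
For the Euclidean metric we have $X=Y$, so (\ref{outward}) shows that $|Y| \geq (c-C\rho) f$. By (\ref{gradient}), $|\nabla f_i|/f^2 \to 0$ uniformly as $\rho \to 0$. Hence $V_0 = \frac{R}{4} + |Y|^2 - \sum_i |\nabla f_i| \geq K^{-1} f^2 - K$ on $U$. Apply Proposition \ref{identity} with $Z=0$, and use $|ds| \leq |\nabla s| + C|s|$. \qed \medskip

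\begin{lemma}
\label{decay}
If $s \in L^2(U,\Cl)$ solves $\mathcal{P}_+ s = 0$ or $\mathcal{P}_- s = 0$ in the sense of distributions on $U$, then $s \in \mathcal{W}$.
\end{lemma}

\textbf{Proof.}
By interior regularity, $s$ is smooth on $U$. We first show that, for $\alpha \in [0,1]$,
\begin{equation}
\label{bootstrap}
\rho^{\alpha-1} s \in L^2 \quad \Longrightarrow \quad \rho^\alpha s \in \mathcal{W}.
\end{equation}
Choose a smooth function $\chi: \mathbb{R} \to [0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The Lipschitz functions $\eta_k = \rho^\alpha \chi(k\rho)$ have compact support in $U$, so $\eta_k s \in \mathcal{W}$. Moreover, $|\mathcal{P}_\pm(\eta_k s)| = |\nabla \eta_k| \, |s| \leq C\rho^{\alpha-1} |s|$, uniformly in $k$. By Lemma \ref{coercive}, the sequence $\eta_k s$ is bounded in the Hilbert space $\mathcal{W}$. It converges to $\rho^\alpha s$ in $L^2$, and (\ref{bootstrap}) follows.

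The conclusion of (\ref{bootstrap}) implies $\rho^{\alpha-\eps^2-1} s \in L^2$, and hence the hypothesis of (\ref{bootstrap}) for the exponent $\max \{\alpha-\eps^2,0\}$. Starting from $\alpha=1$, we reach $\alpha=0$ in finitely many steps. \qed \medskip

We recall two facts about a bounded operator $P: B_1 \to B_2$ between Hilbert spaces (\cite{Hormander}, Proposition 19.1.3 and Theorem 19.1.5; real spaces may be complexified). First, suppose that every bounded sequence in $B_1$ whose image converges has a convergent subsequence. Then $P$ has finite-dimensional kernel and closed range. Second, on the set of operators with these two properties, the index $\dim \ker P - \dim \operatorname{coker} P \in \mathbb{Z} \cup \{-\infty\}$ is locally constant in the norm topology.

\begin{proposition}
\label{existence}
There is a non-zero $s \in \mathcal{W}$ with values in $\Cl^\ev$ such that $\mathcal{P}_+ s = 0$.
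\end{proposition}

\textbf{Proof.}
Join $g$ to the Euclidean metric by a line segment. For each metric on the segment, consider $\mathcal{P}_+: \mathcal{W}^\ev \to L^2(U,\Cl^\od)$. These operators form a norm-continuous path, because $Y$ is fixed and the coefficients of $\mathcal{D}$ vary continuously in $C^0(\Omega)$. By Lemma \ref{coercive} and the compactness of $\mathcal{W} \subset L^2$, each has finite-dimensional kernel and closed range. So they all have the same index, and it is enough to show that the index is positive when $g$ is Euclidean.

In that case, $Y$ is the gradient of the positive function
\[\phi = \eps^{-1} \sum_i |\nabla \rho_i|^{-1} \rho_i^{-\eps^2}.\]
The bounded scalar function $e^{-\phi}$ satisfies $\mathcal{P}_+ e^{-\phi} = 0$, and it lies in $\mathcal{W}$ by Lemma \ref{decay}. Thus the kernel is non-trivial.

Next, let $t \in L^2(U,\Cl^\od)$ be orthogonal to the range. Then $\mathcal{P}_- t = 0$ in the sense of distributions, so $t \in \mathcal{W}$ by Lemma \ref{decay}. Since $g$ is Euclidean, (\ref{VX}) gives $V_X=0$. Proposition \ref{identity} with $Z=X$ now shows that $N_i t + tN_i = 0$ on $U$ for all $i$. By Lemma \ref{algebra}, $t=0$. Thus the cokernel is trivial, and the index is positive. \qed

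\section{An estimate which is uniform in $\eps$}
\label{sec.estimate}

From now on, $g$ satisfies the hypotheses of Theorem \ref{main}. The next lemma is a form of Hoffman's error bound \cite{Hoffman}; compare \cite{Bi}, Lemma 2.1.

\begin{lemma}
\label{linear}
Let $\ell$ be an affine function which is nonnegative on $\Omega$. If a Lipschitz function $\varphi: \Omega \to \mathbb{R}$ is nonnegative on $\Omega \cap \{\ell=0\}$, then $\varphi \geq -L\ell$ on $\Omega$ for some constant $L \geq 0$.
\end{lemma}

\textbf{Proof.}
If $\ell>0$ on $\Omega$, this follows from compactness. Otherwise, fix $q \in \Omega$ with $\ell(q)=0$. Write $x \in \Omega$ as a convex combination $\sum_p t_p \, p$ of the vertices of $\Omega$, and replace every vertex $p$ with $\ell(p)>0$ by $q$. The resulting point $y$ lies in $\Omega \cap \{\ell=0\}$, and $|x-y| \leq \operatorname{diam}(\Omega) \sum_{\ell(p)>0} t_p$. The last sum is at most a fixed multiple of $\sum_p t_p \, \ell(p) = \ell(x)$. Since $\varphi(y) \geq 0$ and $\varphi$ is Lipschitz, the lemma follows. \qed \medskip

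\begin{proposition}
\label{pointwise}
For every sufficiently small $\eps>0$, there is an admissible vector field $Z$ such that $|Z| \leq Cf$ and
\[V_Z \geq \frac{\eps}{2} \, \rho^{-\frac{1}{2}} - C\eps\]
almost everywhere on $U$.
\end{proposition}

\textbf{Proof.}
Lemma \ref{linear}, applied with $\ell=\rho_i$ and with $\ell=\rho_i+\rho_j$, gives
\[H_i \geq -C\rho_i, \qquad \langle N_i,N_j \rangle - \langle \nu_i,\nu_j \rangle \geq -C \, (\rho_i+\rho_j)\]
on all of $\Omega$. Insert these bounds and $R \geq 0$ into (\ref{VX}). As $f_i \leq f$ and $\rho_i f_i \leq h$, we find a constant $C_0>0$, independent of $\eps$, such that
\begin{equation}
\label{error}
V_X \geq -C_0 \, hf - Ch.
\end{equation}
With $c_0$ as in (\ref{outward}), define
\[A = \frac{C_0}{c_0}, \qquad \psi = Ah + 2\eps \rho^{\frac{1}{2}}, \qquad Z = X - \psi T.\]
Then $Ah \leq \psi \leq (A+2) h$ and $|\nabla \psi| \leq Cf$. Therefore $|Z| \leq Cf$, and $Z$ is admissible. By the definition of $V_Z$,
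\begin{equation}
\label{VZ}
V_Z = V_X + 2\psi \, \langle X,T \rangle - T(\psi) - \psi \Div T - \psi^2 \, |T|^2.
\end{equation}
From (\ref{outward}) we get
\begin{equation}
\label{gain}
2\psi \, \langle X,T \rangle \geq 2C_0 \, hf - Ch^2.
\end{equation}
As a function of $\rho$, $h$ has derivative $-\eps^2 f$. Using (\ref{radial}) and $\eps \leq h$, we get
\begin{equation}
\label{derivative}
-T(\psi) = (1-\rho) \, (\eps \rho^{-\frac{1}{2}} - A\eps^2 f) \geq \eps \rho^{-\frac{1}{2}} - h - A\eps \, hf.
\end{equation}
Substituting (\ref{error}), (\ref{gain}), and (\ref{derivative}) into (\ref{VZ}) yields
\[V_Z \geq (C_0 - A\eps) \, hf + \eps \rho^{-\frac{1}{2}} - C \, (h+h^2).\]
Let $\eps \leq \min \{c_0,\frac{1}{3}\}$. Then the first term is nonnegative. Also $2\eps^2 \leq \frac{1}{4}$, so $h+h^2 \leq 2\eps \rho^{-\frac{1}{4}}$. Hence $V_Z \geq \eps \, (\rho^{-\frac{1}{2}} - C\rho^{-\frac{1}{4}})$, and the inequality $C\rho^{-\frac{1}{4}} \leq \frac{1}{2} \rho^{-\frac{1}{2}} + \frac{1}{2} C^2$ finishes the proof. \qed \medskip

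\begin{corollary}
\label{uniform}
Let $\eps$ and $Z$ be as in Proposition \ref{pointwise}. If $s \in \mathcal{W}$ satisfies $\mathcal{P}_+ s = 0$ and $\int_U |s|^2 = 1$, then
\[\frac{1}{\eps} \int_U |\nabla s + Z \otimes s|^2 + \int_U \rho^{-\frac{1}{2}} \, |s|^2 + \sum_i \int_U \rho_i^{-2} \, |\nu_i \cdot s - sN_i|^2 \leq C.\]
\end{corollary}

\textbf{Proof.}
In Proposition \ref{identity}, bound $V_Z$ from below by Proposition \ref{pointwise} and $|\nabla f_i|$ from below by (\ref{gradient}). Then divide by $\eps$. \qed

\section{Proof of Theorem \ref{main}}
\label{sec.proof}

\begin{proposition}
\label{parallel}
There is a nowhere vanishing $s \in C^1(\Omega,\Cl^\ev)$, smooth on $U$, such that $\nabla s = 0$ and
\begin{equation}
\label{boundary}
\nu_i \cdot s = sN_i \quad \text{on } F_i
\end{equation}
for every $i \in I$.
\end{proposition}

\textbf{Proof.}
For each small $\eps$, let $s_\eps$ be a solution given by Proposition \ref{existence}, scaled so that $\int_U |s_\eps|^2 = 1$. We use the three terms in Corollary \ref{uniform} in turn.

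Since $|Z| \leq Cf \leq C\eps \rho^{-2}$, the first term shows that $\nabla s_\eps \to 0$ in $L_{\mathrm{loc}}^2(U)$ as $\eps \to 0$. By Rellich's theorem, along some sequence $\eps \to 0$ the functions $s_\eps$ converge in $L_{\mathrm{loc}}^2(U)$ and almost everywhere to a weak solution $s$ of $ds = -\omega s$. This equation implies that $s$ is smooth on $U$, that $|s|$ is constant, and that $ds$ is bounded. As $U$ is convex, $s$ is Lipschitz. So $s$ and $ds = -\omega s$ extend continuously to $\Omega$, and $s \in C^1(\Omega,\Cl^\ev)$.

The second term gives $\int_{\{0<\rho<\delta\}} |s_\eps|^2 \leq C\delta^{\frac{1}{2}}$. For a fixed small $\delta>0$, the integral of $|s_\eps|^2$ over the compact set $\{\rho \geq \delta\}$ is therefore at least $\frac{1}{2}$. Hence the constant $|s|$ is positive.

The third term and Fatou's lemma give $\int_U \rho_i^{-2} \, |\nu_i \cdot s - sN_i|^2 < \infty$. The function $\rho_i^{-2}$ is not integrable near any point in the relative interior of $F_i$. So the continuous function $\nu_i \cdot s - sN_i$ vanishes at all such points, and hence on $F_i$. \qed \medskip

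Let $s$ be as in Proposition \ref{parallel}. The next lemma is Brendle's Gram matrix argument (\cite{Brendle}, Section 4), expressed in the Clifford algebra.

\begin{lemma}
\label{invertible}
At every point of $\Omega$, the element $s \in \Cl$ is invertible.
\end{lemma}

\textbf{Proof.}
Let $z \mapsto z^*$ be the linear anti-automorphism of $\Cl$ with $v^* = -v$ for $v \in \mathbb{R}^n$. Left multiplication by $z^*$ is adjoint to left multiplication by $z$. Since $\omega^* = -\omega$ and $ds = -\omega s$, the even element $z = s^* s$ is constant on $\Omega$. Evaluating it at a point of $F_i$ and using (\ref{boundary}), we obtain
\[z = (\nu_i \cdot s)^* (\nu_i \cdot s) = (sN_i)^* (sN_i) = N_i^{-1} z N_i.\]
By Lemma \ref{algebra}, $z$ is a real number. It is positive because $\langle z,1 \rangle = |s|^2$. Thus $s$ has a left inverse, which is a two-sided inverse as $\Cl$ is finite-dimensional. \qed \medskip

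We can now deduce Theorem \ref{main}. Since $s$ is parallel, it is annihilated by the curvature (\ref{curvature}). By Lemma \ref{invertible}, the expression (\ref{curvature}) itself is zero. The products $E_a E_b$ with $a<b$ are linearly independent, so $\mathrm{Rm}=0$ on $U$, and by continuity on $\Omega$.

Differentiating (\ref{boundary}) along a vector $\xi$ tangent to $F_i$ gives $(\nabla_\xi \nu_i) \cdot s = 0$. Hence $\nabla_\xi \nu_i = 0$, which means that $F_i$ is totally geodesic. Finally, on $F_i \cap F_j$ we have
\[\langle \nu_i,\nu_j \rangle \, |s|^2 = \langle \nu_i \cdot s,\nu_j \cdot s \rangle = \langle sN_i,sN_j \rangle = \langle N_i,N_j \rangle \, |s|^2,\]
so equality holds in the Angle Hypothesis. \qed

\end{document}
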